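\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{Q}[thm]{Question}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{observation}[thm]{Observation}
\newtheorem{notation}[thm]{Notation}

\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\iso}{\preccurlyeq}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sP}{\mathcal{P}}

\begin{document}

\title{Decidability and Jump Inversion in Ehrenfeucht Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morley asked whether the countable models of an Ehrenfeucht theory must be decidable when all of its types are computable. We answer this question affirmatively for almost prime models. For arbitrary models of such a theory, we show that the ability of an oracle to decide a copy depends only on its jump, so a model with a low elementary diagram has a decidable copy. For persistently Ehrenfeucht theories, where Ash and Millar obtained arithmetical copies, we show that every high degree decides a copy of every model. The general form of Morley's question remains open.
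\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A complete decidable theory always has a decidable model, that is, a model with a copy whose elementary diagram is computable. When the theory has few countable models, one may hope that all of them are decidable. The first test of this hope is the class of \emph{Ehrenfeucht theories}, the complete theories with only finitely many countable models.\footnote{It is convenient here not to exclude the $\aleph_0$-categorical theories.}

Decidability of the theory turns out not to be enough. Morley, Lachlan and Peretyat'kin found decidable Ehrenfeucht theories with undecidable models \cite{Mo76,Pe73}, and Millar \cite{Mi83b} and Reed \cite{Re91} showed that the models can lie arbitrarily high in the hyperarithmetical hierarchy. In these examples, the complexity of a model is already present in one of its types. The question of whether there can be any other obstacle goes back to Morley \cite{Mo76}; see \cite{FHM} for a survey of the area.

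\begin{Q}[Morley]\label{q:morley}
If all types of an Ehrenfeucht theory are computable, must all of its countable models be decidable?
\end{Q}

The prime and saturated models of such a theory are decidable \cite{Mi78,Mo76}. The natural way to organize the others is Sudoplatov's division \cite{Su04} into the following two classes.

\begin{dfn}
A countable model of an Ehrenfeucht theory is \emph{almost prime} if it is prime over a finite tuple, and it is a \emph{limit model} otherwise.
\end{dfn}

Khlestova \cite{Kh22} showed that the almost prime and homogeneous models of an Ehrenfeucht theory with arithmetical types are arithmetically decidable.\footnote{Arithmetical decidability is also taken up in connection with limit models in \cite{Lim25}, whose full text we have not seen.} When the types are computable, a theorem of Hirschfeldt \cite{Hi06} implies that every noncomputable oracle decides a copy of every almost prime model. The last step, to decidability, fails for general small theories, since there are theories with only computable types and no decidable prime model \cite{GN73,Mi78}. The usual proof that the prime model of a decidable Ehrenfeucht theory is decidable does not apply either. That proof omits one type for each of the finitely many other models, and naming a tuple can make the number of models infinite \cite{Wo78}. The theories for which this does not happen have a name.

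\begin{dfn}
A theory is \emph{persistently Ehrenfeucht} if each of its complete extensions by finitely many constants is Ehrenfeucht.
\end{dfn}

Ash and Millar \cite{AM83} proved that if such a theory has only arithmetical types, then each of its countable models is arithmetical.

In this paper, we settle Question~\ref{q:morley} for almost prime models and obtain two partial results for limit models. Let $\sN$ be a model of an Ehrenfeucht theory $T$, and suppose that $\sN$ realizes only computable types.
\begin{enumerate}
\item If $\sN$ is almost prime, then $\sN$ is decidable (Theorem~\ref{thm:almostprime}).
\item If some copy of $\sN$ has a low elementary diagram, then $\sN$ is decidable (Corollary~\ref{cor:low}).
\item If $T$ is persistently Ehrenfeucht, then every high degree computes the elementary diagram of a copy of $\sN$ (Theorem~\ref{thm:high}).
\end{enumerate}
The third result replaces the arithmetical bound of Ash and Millar by a bound below $\mathbf{0}'$ that does not depend on the theory. We do not answer Question~\ref{q:morley} for limit models in general.

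We treat almost prime models in Section~\ref{sec:almostprime}, where the finiteness of the number of \emph{limit} models is used to recognize nonisolated types. In Section~\ref{sec:low}, we use a decidable almost prime model as a guide in a jump inversion argument. Section~\ref{sec:high} concerns persistently Ehrenfeucht theories, and Section~\ref{sec:questions} describes what is left open.

\section{Almost prime models}\label{sec:almostprime}

Throughout, $T$ is an Ehrenfeucht theory with infinite models in a computable language $L$. Models are countable, and types are complete and over $\emptyset$ unless we say otherwise. Lowercase letters may denote finite tuples, and we write concatenation as juxtaposition. A model is \emph{$X$-decidable} if it has a copy whose elementary diagram is computable from $X$.

Since $T$ has only countably many types, for each type $p$ there is a model $\sM_p$ which is atomic, and hence prime, over a realization of $p$. It is unique up to isomorphism over that realization.

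\subsection{Isolation}

\begin{notation}
We write $a \iso b$ if $\tp(a/b)$ is isolated.
\end{notation}

This relation need not be transitive, but it has the following standard property.

\begin{fact}\label{fact:iso}
We have $bc \iso a$ if and only if $b \iso a$ and $c \iso ab$. In this case, $c \iso a$ as well.
\end{fact}

We also use Pillay's notion of semi-isolation \cite{Pi83}. We say that $a$ \emph{semi-isolates} $b$ if there is a formula $\varphi(x,y) \in \tp(ab)$ such that $\varphi(a,y)$ implies $\tp(b)$. Semi-isolation is transitive, and $a$ semi-isolates $b$ whenever $b \iso a$. The next fact is well known.

\begin{fact}\label{fact:semi}
If $a \iso b$ and $a$ semi-isolates $b$, then $b \iso a$.
\end{fact}

\begin{proof}
Let $\theta(x,b)$ isolate $\tp(a/b)$, and let $\varphi$ witness semi-isolation. If $b'$ satisfies $\theta(a,y) \wedge \varphi(a,y)$, then $\tp(b') = \tp(b)$, and therefore $\tp(ab') = \tp(ab)$.
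\end{proof}

\begin{dfn}
A formula $\theta(x,y)$ is \emph{complete over} the type $p(y)$ if $p(y) \cup \{\theta(x,y)\}$ extends to exactly one complete type. We denote this type by $[\theta]_p$.
\end{dfn}

The types $[\theta]_p$ are exactly the types $\tp(ab)$ such that $b$ realizes $p$ and $a \iso b$.

\begin{observation}\label{obs:complete}
Suppose $p$ is computable. The formula $\theta$ is complete over $p$ if and only if $p$ contains $\exists x\, \theta$ and, for every $\psi$, one of $\forall x\,(\theta \to \psi)$ and $\forall x\,(\theta \to \neg\psi)$. This is a $\Pi^0_1$ condition. Moreover, the set $\{\psi : \forall x\,(\theta \to \psi) \in p\}$ is computable uniformly in $\theta$, and it equals $[\theta]_p$ when $\theta$ is complete over $p$.
\end{observation}

We will need a form of Millar's effective omitting types theorem \cite{Mi83a}. We include its short proof.

\begin{lem}[Millar]\label{lem:omit}
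Let $U$ be a complete decidable theory, let $(q_i)_{i \in \omega}$ be a uniformly computable sequence of sets of formulas, and let $S$ be a $\Sigma^0_2$ set such that $q_i$ is a nonisolated type of $U$ for each $i \in S$. Then $U$ has a decidable model omitting $q_i$ for every $i \in S$.
\end{lem}

\begin{proof}
Write $i \in S$ as $\exists w\, \forall t\, R(i,w,t)$ with $R$ computable. We add to the effective Henkin construction one stage for each $i$, each $w$, and each tuple $u$ of Henkin constants of the appropriate length. At this stage, we search either for a $t$ with $\neg R(i,w,t)$ or for a $\psi \in q_i$ such that $\neg\psi(u)$ is consistent with $U$ and the finitely many sentences chosen so far. In the second case, we add $\neg\psi(u)$. If there is no such $t$, then $q_i$ is nonisolated, so the search halts.
\end{proof}

\subsection{Recognizing proper steps}

Nonisolation of a computable type is, on its face, a $\Pi^0_2$ property, which is the wrong form for Lemma~\ref{lem:omit}. We now show that for the types that matter it is also $\Sigma^0_2$.

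\begin{dfn}
A \emph{step over $p$} is a type $\tp(ab)$ such that $a$ and $b$ both realize $p$ and $a \iso b$. The step is \emph{proper} if $b \not\iso a$.
\end{dfn}

A step $r$ can be repeated. Suppose $\sM$ is atomic over a realization $b$ of $p$, and let $\sM'$ be atomic over a realization $b'$ of $p$. The isolated type $r(x,b')$ is realized in $\sM'$. Since $(\sM,b)$ is prime, we may embed $\sM$ elementarily in $\sM'$ so that $bb'$ realizes $r$.

\begin{notation}\label{not:periodic}
For each proper step $r$ over $p$, we fix an elementary chain $\sM_0 \prec \sM_1 \prec \cdots$ and tuples $b_n \in \sM_n$ such that $\sM_n$ is atomic over $b_n$ and $b_nb_{n+1}$ realizes $r$. We write $\sN_r$ for the union of this chain.
\end{notation}

\begin{prop}\label{prop:proper}
If $p$ is computable, then the set of formulas $\theta$ such that $\theta$ is complete over $p$ and $[\theta]_p$ is a proper step is $\Sigma^0_2$.
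\end{prop}

\begin{proof}
Since $T$ has finitely many models, there is a finite set $F$ of proper steps such that each $\sN_r$ is isomorphic to $\sN_s$ for some $s \in F$. The members of $F$ are computable by Observation~\ref{obs:complete}.

\begin{claim}
A step $r$ over $p$ is proper if and only if some model contains tuples $b_0, \dots, b_n, c, c'$, all realizing $p$, such that:
\begin{enumerate}
\item $b_jb_{j+1}$ realizes $r$ for each $j < n$;
\item $cc'$ realizes a member of $F$;
\item $b_0 \iso c$; and
\item $b_0 \cdots b_{n-1}cc' \iso b_n$.
\end{enumerate}
\end{claim}

\begin{proof}
Suppose $r$ is proper, and fix $s \in F$ with $\sN_r \cong \sN_s$. Then $\sN_r$ is the union of the chain $(\sM_n)_{n \in \omega}$ of Notation~\ref{not:periodic}. It is also the union of a second elementary chain whose $m$th member is atomic over a tuple $c_m$, where $c_mc_{m+1}$ realizes $s$. Choose $m$ so that $b_0$ lies in the $m$th member of the second chain, and let $c = c_m$ and $c' = c_{m+1}$. Then choose $n$ so that $c$ and $c'$ lie in $\sM_n$. All four conditions hold.

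Conversely, suppose the conditions hold and $r$ is not proper. Then $b_j$ semi-isolates $b_{j+1}$ for each $j < n$. By (3), $c$ semi-isolates $b_0$, and by (4), $b_n$ semi-isolates $c'$. Thus $c$ semi-isolates $c'$. Since $c \iso c'$, Fact~\ref{fact:semi} gives $c' \iso c$. This is impossible, because the members of $F$ are proper.
\end{proof}

By (4), the type of such a configuration is $[\chi]_p$ for some formula $\chi$ complete over $p$. Given $\chi$ and a formula $\theta$ with $r = [\theta]_p$, conditions (1) and (2) assert equalities between computable types for which we have indices, so they are $\Pi^0_1$. Condition (3) says that $[\chi]_p$ contains, in the variables for $b_0$ and $c$, some formula $\theta'$ that is complete over $p$. Being complete over $p$ and being a step are $\Pi^0_1$ conditions. Quantifying existentially over $n$, $\chi$ and $\theta'$ therefore gives a $\Sigma^0_2$ definition.
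\end{proof}

We can now answer Morley's question for almost prime models. No assumption is needed on the types that the model omits.

\begin{thm}\label{thm:almostprime}
For every type $p$ of an Ehrenfeucht theory, the model $\sM_p$ is $X$-decidable if and only if $X$ computes $p$. In particular, an almost prime model is decidable if and only if it realizes only computable types.
\end{thm}

\begin{proof}
The elementary diagram of any copy of $\sM_p$ computes $p$. For the other direction, we assume that $p$ is computable; the proof relativizes.

Fix computable types $p_0 = p, p_1, \dots, p_m$ such that the $\sM_{p_i}$ are pairwise nonisomorphic and each $\sM_q$ with $q$ computable is isomorphic to one of them. Let $a$ be a tuple of new constants, so that $p(a)$ is a complete decidable theory. Consider the pairs $(i,\theta)$ such that $\theta(x,y)$ is complete over $p_i(y)$ and $[\theta]_{p_i}$ contains $p(x)$. These pairs form a $\Pi^0_1$ set, and each gives a type $[\theta]_{p_i}(a,y)$ of the theory $p(a)$. Let $S$ be the set of pairs for which this type is nonisolated.

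We claim that $S$ is $\Sigma^0_2$. For $i = 0$, this is Proposition~\ref{prop:proper}. For $i > 0$, every pair under consideration belongs to $S$. Otherwise, there would be a model atomic over a realization $b$ of $p_i$ and containing a realization $a$ of $p$ with $b \iso a$. By Fact~\ref{fact:iso}, this model would be atomic over $ab$, and hence over $a$, giving $\sM_{p_i} \cong \sM_p$.

By Lemma~\ref{lem:omit}, there is a decidable model $(\sD,a)$ of $p(a)$ omitting all the types given by $S$. Let $c$ be a tuple from $\sD$, and take an elementary submodel which is atomic over $ac$. Since $\tp(ac)$ is computable, this submodel is isomorphic to some $\sM_{p_i}$. It therefore contains a realization $b$ of $p_i$ with $ac \iso b$. In particular, $\tp(ab) = [\theta]_{p_i}$ for some $\theta$. The pair $(i,\theta)$ cannot belong to $S$, so $b \iso a$. Fact~\ref{fact:iso} gives $c \iso ab$, and then $c \iso a$. Thus $\sD$ is atomic over $a$, and $\sD \cong \sM_p$.
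\end{proof}

\section{Lowness and jump inversion}\label{sec:low}

Every model of $T$ is covered by copies of a single almost prime model. The following familiar lemma (compare \cite{Su04}) is all that we need of this picture.

\begin{lem}\label{lem:top}
For every model $\sN$ of $T$, there is a type $p$ such that each tuple from $\sN$ is isolated over some realization of $p$ in $\sN$. The models $\sN$ and $\sM_p$ realize the same types.
\end{lem}

\begin{proof}
For each $n$, take an elementary submodel of $\sN$ which is atomic over the first $n$ elements of $\sN$. Infinitely many of these submodels are isomorphic to one model $\sM_p$, and every tuple lies in one of those.
\end{proof}

We call such a $p$ a \emph{top type} of $\sN$. If $\sN$ realizes only computable types, then $\sM_p$ is decidable by Theorem~\ref{thm:almostprime}. We will use this model to turn an approximation to $\sN$ into a decidable copy.

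\begin{dfn}
Let $\sN$ realize only computable types. A \emph{typed presentation} of $\sN$ is a function which, for some copy of $\sN$ with domain $\omega$, sends each tuple to an index for the characteristic function of its type.
\end{dfn}

\begin{thm}\label{thm:inversion}
Let $\sN$ be a model of an Ehrenfeucht theory, and suppose $\sN$ realizes only computable types. For any oracle $X$, the model $\sN$ is $X$-decidable if and only if it has an $X'$-computable typed presentation.
\end{thm}

The proof is a finite injury argument of the kind used for homogeneous models \cite{Go78,Pe78} and for strong jump inversion \cite{CFH18}. The role of Theorem~\ref{thm:almostprime} is to let us choose, for each new element, a type that is certain to be realized in $\sN$ over the part already matched.

\begin{proof}
Let $p$ be a top type of $\sN$, and let $\sP$ be a model with computable elementary diagram which is atomic over a realization $a$ of $p$.

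If $X$ computes the elementary diagram of a copy of $\sN$, then for each tuple from this copy, $X'$ can find a tuple from $\sP$ with the same type. This gives a typed presentation.

Now suppose $\sN$ has domain $\omega$ and an $X'$-computable typed presentation. Then $X'$ can decide whether a tuple $n$ from $\sN$ and a tuple $d$ from $\sP$ have the same type. Call $(n,d)$ \emph{good} if they do and $d$ ends with $a$.

\begin{claim}
There is a partial $X'$-computable function $F$ with the following property. If $(n,d)$ is good, $e$ is an element of $\sP$, and $k \in \omega$, then $F(k,n,d,e)$ is a good pair $(n',d')$ such that $n'$ begins with $nmk$ for some element $m$ with $\tp(nm) = \tp(de)$.
\end{claim}

\begin{proof}
Since $d$ contains $a$, we have $e \iso d$. Hence there is an $m \in \sN$ with $\tp(nm) = \tp(de)$. Choose a realization $b$ of $p$ in $\sN$ with $nmk \iso b$. Then $n' = nmkb$ has the same type as some tuple $d'$ from $\sP$ ending with $a$. So a suitable pair exists, and $X'$ can search for one.
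\end{proof}

Fix a total $X$-computable approximation $(F_s)_{s \in \omega}$ which converges to $F$ on its domain. Let $c_0, c_1, \dots$ be new constants. For a tuple $u$ of these constants and a tuple $d$ from $\sP$ of the same length, we say that a sentence $\gamma$ \emph{fits} $(u,d)$ if $\gamma$ holds in $\sP$ under some interpretation of the constants that sends $u$ to $d$. This relation is decidable, and it depends on $d$ only through $\tp(d)$.

At each stage, we have a sentence $\gamma$ and a finite sequence of \emph{levels}. Level $k$ consists of a tuple $u_k$ of constants, a tuple $n_k$ from $\sN$, a tuple $d_k$ from $\sP$, and an element $e_k$ of $\sP$. A sentence \emph{fits level $k$} if it fits $(u_kc_k, d_ke_k)$. We maintain that $\gamma$ fits every current level. We begin with $\gamma$ a tautology and with level $0$ only, where $u_0$ is a tuple of distinct constants other than $c_0$, the tuple $n_0$ realizes $p$, $d_0 = a$, and $e_0$ is arbitrary.

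\smallskip

\emph{At stage $s$}, we do the following.
\begin{enumerate}
\item If there is a $k$ such that level $k+1$ is present and $F_s(k,n_k,d_k,e_k) \neq (n_{k+1},d_{k+1})$, we discard all levels above the least such $k$.
\item Let $k$ be the highest remaining level, and let $(n,d) = F_s(k,n_k,d_k,e_k)$. If $d$ is longer than $d_k$, we extend $u_kc_k$ by distinct fresh constants to a tuple $u$ of the same length as $d$. If $\gamma$ fits $(u,d)$, we find an $e$ such that $\gamma$ fits $(uc_{k+1},de)$, and we add $(u,n,d,e)$ as level $k+1$.
\item Let $\sigma$ be the $s$th sentence of the expanded language. We replace $\gamma$ by whichever of $\gamma \wedge \sigma$ and $\gamma \wedge \neg\sigma$ fits the longer initial segment of the levels, and we discard the levels beyond that segment.
\end{enumerate}

Level $0$ is never discarded. Suppose inductively that levels $0, \dots, k$ have become permanent, that each $(n_j,d_j)$ with $j \le k$ is good, and that $(n_{j+1},d_{j+1}) = F(j,n_j,d_j,e_j)$ for $j < k$. Consider the stages after $F_s(k,n_k,d_k,e_k)$ has reached its limit $(n',d')$. The tuple $d'$ begins with a realization of $\tp(d_ke_k)$. So if level $k+1$ is absent after step (1) of such a stage, then step (2) adds it. In either case, level $k+1$ is then present with the values $n'$ and $d'$, and step (1) never discards it again. Any sentence fitting this level fits all the lower ones, and one of $\gamma \wedge \sigma$ and $\gamma \wedge \neg\sigma$ always fits it. So step (3) never discards it either. This completes the induction.

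Using the permanent levels, define $h$ by sending each $u_k$ to $n_k$. This is well defined because $\gamma$ fits $(u_k,d_k)$ and $\tp(n_k) = \tp(d_k)$. It is total because $c_k$ occurs in $u_{k+1}$, and it is onto $\sN$ because $k$ occurs in $n_{k+1}$. A sentence chosen in step (3) has all of its new constants in some $u_k$ and fits $(u_k,d_k)$, so it is true in $\sN$ under $h$. Thus $X$ computes the set of sentences true in $\sN$ under $h$. Identifying the constants that are declared equal gives the required copy.
\end{proof}

\begin{cor}\label{cor:low}
For $\sN$ as in Theorem~\ref{thm:inversion}, if $\sN$ is $X$-decidable and $X' \le_T Y'$, then $\sN$ is $Y$-decidable. In particular, if some copy of $\sN$ has a low elementary diagram, then $\sN$ is decidable.
\end{cor}

We also obtain decidable limit models.

\begin{cor}\label{cor:limit}
If a limit model $\sN$ of an Ehrenfeucht theory realizes only computable types, then some decidable limit model realizes exactly the same types. Hence Question~\ref{q:morley} has a positive answer for every theory in which nonisomorphic limit models realize different sets of types.
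\end{cor}

\begin{proof}
Let $p$ be a top type of $\sN$, realized by $b$. Since $\sN$ is not almost prime, it contains a tuple $c \not\iso b$. Choose a realization $b'$ of $p$ with $bc \iso b'$. By Fact~\ref{fact:iso}, the step $r = \tp(bb')$ is proper.

Let $(\sP,a)$ be as in the previous proof, and fix $a^- \in \sP$ such that $a^-a$ realizes $r$. By comparing types, $\emptyset'$ computes an elementary embedding $f \colon \sP \to \sP$ with $f(a) = a^-$. The direct limit of the iterates of $f$ is the union of a chain as in Notation~\ref{not:periodic}, and it has a $\emptyset'$-computable typed presentation. So it is decidable, and it realizes the same types as $\sP$. If it were atomic over a tuple $d$, then for large $n$ we would have $d \iso b_n$ and $b_{n+1} \iso b_nd$. This would give $b_{n+1} \iso b_n$, although $r$ is proper.

The second statement follows from the first and Theorem~\ref{thm:almostprime}.
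\end{proof}

\section{Highness and persistently Ehrenfeucht theories}\label{sec:high}

We now assume that $T$ is persistently Ehrenfeucht, and we fix a model $\sN$ realizing only computable types. Note that in any model of $T$, the realizations of a given type fall into finitely many automorphism orbits. Our goal is the following.

\begin{thm}\label{thm:high}
Let $\sN$ be a model of a persistently Ehrenfeucht theory, and suppose $\sN$ realizes only computable types. Then $\sN$ is $X$-decidable for every $X$ with $X' \ge_T \emptyset''$.
\end{thm}

By Theorem~\ref{thm:inversion}, it suffices to find a $\emptyset''$-computable typed presentation. To this end, we treat the types themselves as relations.

\begin{notation}
Let $L^*$ be the language with equality and a relation symbol $R_q$ for each type $q$, in at least one variable, that is realized in $\sN$. By Lemma~\ref{lem:top} and Theorem~\ref{thm:almostprime}, $\emptyset'$ can list indices for these types without repeating a type, and we present $L^*$ by such a list. In this section, we consider only models $\sM$ all of whose types are realized in $\sN$. We write $\sM^*$ for the $L^*$-structure in which $R_q$ holds of the realizations of $q$.

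The $B_0$ formulas are the quantifier-free formulas of $L^*$. The $\Sigma_{j+1}$ formulas are those of the form $\exists y\, \psi$, where $\psi$ is $B_j$ and $y$ is a possibly empty tuple. The $B_{j+1}$ formulas are the Boolean combinations of these. All of these formulas are finitary. We write $\Th_j(\sM,c)$ for the $\Sigma_j$ theory of $(\sM^*,c)$ and $D_j(\sM)$ for the $B_j$ diagram of $\sM^*$.
\end{notation}

An isomorphism between $\sM^*$ and $\sN^*$ is an isomorphism between $\sM$ and $\sN$. If $Y \ge_T \emptyset'$ computes $D_0$ of some copy of $\sN$, then $Y$ computes a typed presentation of $\sN$, by searching for the relation $R_q$ that holds of a given tuple.

\subsection{The theory of the type relations}

\begin{lem}\label{lem:categorical}
For all sufficiently large $j$, if $\Th_j(\sM) = \Th_j(\sN)$, then $\sM \cong \sN$.
\end{lem}

\begin{proof}
As there are finitely many models, it suffices to show that $\sM^* \equiv \sN^*$ implies $\sM \cong \sN$. We verify the back-and-forth property. Suppose $(\sM^*,a) \equiv (\sN^*,a')$ and $b \in \sM$, and let $q = \tp(ab)$. The structures $(\sN^*,a'b')$ with $\tp(a'b') = q$ fall into finitely many isomorphism types. If none of them were elementarily equivalent to $(\sM^*,ab)$, then a single formula $\varphi(x,y)$ true of $ab$ would fail in all of them. The formula $\exists y\,(R_q(x,y) \wedge \varphi(x,y))$ would then separate $a$ from $a'$. The other direction is symmetric.
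\end{proof}

\begin{lem}\label{lem:base}
For each tuple $c$ from $\sN$, the set $\Th_1(\sN,c)$ is c.e.\ in $\emptyset'$.
\end{lem}

\begin{proof}
The theory of $(\sN,c)$ is Ehrenfeucht. By Lemma~\ref{lem:top} and Theorem~\ref{thm:almostprime}, it has a decidable model realizing the same types as $(\sN,c)$. The set $\Th_1(\sN,c)$ depends only on these types, and $\emptyset'$ decides the relations $R_q$ in a decidable model.
\end{proof}

Each further quantifier costs at most one jump. No uniformity in $c$ is assumed or asserted in the next lemma.

\begin{lem}\label{lem:generic}
Suppose $Y \ge_T \emptyset'$ and $\Th_{j+1}(\sN,c)$ is c.e.\ in $Y$ for every tuple $c$. Then for every $c$, there is a model $(\sG,c')$ such that
\[
\Th_{j+2}(\sG,c') = \Th_{j+2}(\sN,c) \quad\text{and}\quad D_{j+1}(\sG) \le_T Y'.
\]
In particular, $\Th_{j+2}(\sN,c)$ is c.e.\ in $Y'$.
\end{lem}

\begin{proof}
Up to isomorphism, there are finitely many pairs $(\sM,c')$ with $\tp(c') = \tp(c)$. For each one that fails some sentence of $\Th_{j+2}(\sN,c)$, we choose such a sentence. Thus any pair satisfying the chosen sentences satisfies all of $\Th_{j+2}(\sN,c)$. Extend $c$ to a tuple $e$ from $\sN$ containing witnesses for the outer existential quantifiers of the chosen sentences.

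Add to $L^*$ constants for $e$ and infinitely many further constants. A \emph{condition} is a finite set of $B_j$ sentences which holds in $(\sN^*,e)$ under some interpretation of the further constants. The set of conditions is c.e.\ in $Y$. Using $Y'$, we build an increasing sequence of conditions with union $\Gamma$, attending in turn to the following tasks.
\begin{enumerate}
\item For each $B_j$ sentence, we add it or its negation.
\item For each nonempty tuple $u$ of constants, we add some $R_q(u)$.
\item If $R_q(u)$ has been added and the $L$-formula $\exists y\, \theta(x,y)$ belongs to $q$, we add some $R_r(u,v)$ with $\theta \in r$.
\item For each sentence $\exists y\, \psi(y)$ with $\psi$ in $B_j$, we take fresh constants $v$ and ask whether adding $\psi(v)$ gives a condition. If so, we add it. If not, we say that the sentence is \emph{blocked}.
\end{enumerate}
The first three tasks can always be carried out, since the current condition is satisfied in $\sN^*$.

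The $L$-sentences $\theta(u)$ such that $R_q(u) \in \Gamma$ and $\theta \in q$ for some $q$ form a complete consistent extension of $T$ with witnesses. Let $\sG$ be its canonical model, and let $e'$ and $c'$ be the tuples named there by the constants for $e$ and $c$. Then $R_q(u)$ holds in $\sG^*$ if and only if it belongs to $\Gamma$.

A blocked sentence is false in $(\sN^*,e)$ under every interpretation satisfying the condition that blocked it. So it cannot belong to $\Gamma$, and neither can any instance of its matrix. It follows by induction on sentences that a $B_j$ sentence holds in $\sG^*$ if and only if it belongs to $\Gamma$, and then that a $\Sigma_{j+1}$ sentence holds in $\sG^*$ if and only if it is not blocked. Therefore $D_{j+1}(\sG) \le_T Y'$.

It also follows that each $B_{j+1}$ sentence true in $\sG^*$ is true in $(\sN^*,e)$ under every interpretation satisfying a sufficiently late condition. Hence $\Th_{j+2}(\sG,e') \subseteq \Th_{j+2}(\sN,e)$. In particular, $e'$ and $e$ satisfy the same $B_{j+1}$ formulas. So $\tp(c') = \tp(c)$, and $(\sG^*,c')$ satisfies the sentences chosen at the start. This gives $\Th_{j+2}(\sG,c') = \Th_{j+2}(\sN,c)$.
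\end{proof}

These three lemmas already produce an arithmetical copy of $\sN$, which is the conclusion of Ash and Millar \cite{AM83}. The number of jumps used so far depends on $T$. It remains to remove this dependence.

\subsection{Removing the jumps}

The next lemma adapts the method of Lerman and Schmerl \cite{LS79} for $\aleph_0$-categorical theories; see also Knight \cite{Kn94}. The structure $\sN^*$ may have infinitely many orbits in each arity, but it has only finitely many within each $R_q$, and this suffices.

\begin{lem}\label{lem:LS}
Suppose $Y \ge_T \emptyset'$, the set $\Th_{k+2}(\sN)$ is c.e.\ in $Y$, and some copy of $\sN$ has $D_{k+1}$ computable from $Y'$. Then some copy of $\sN$ has $D_k$ computable from $Y$.
\end{lem}

\begin{proof}
We may assume that $\sN$ has domain $\omega$ and that $D_{k+1}(\sN) \le_T Y'$. We first obtain an approximation that settles on all formulas about a given tuple at once.

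\begin{claim}
There is a total $Y$-computable function $A$ such that for every tuple $n$ and all sufficiently large $s$, the value $A(n,\varphi,s)$ is the truth value of $\varphi(n)$ in $\sN^*$ for every $\Sigma_{k+1}$ formula $\varphi$. For the empty tuple, this holds for all $s$.
\end{claim}

\begin{proof}
List the $\Sigma_{k+1}$ formulas in the appropriate variables as $\varphi_0, \varphi_1, \dots$, and fix a $Y$-computable approximation to $D_{k+1}(\sN)$. Given $n$, $\varphi$ and $s$, we search for a $t \ge s$ such that
\[
\exists x\, \Bigl(\pm\varphi(x) \wedge \bigwedge_{i \le s} \pm\varphi_i(x)\Bigr)
\]
is enumerated into $\Th_{k+2}(\sN)$ by stage $t$, where the signs are those that the stage $t$ approximation assigns to $n$. We output the sign of $\varphi$. The search halts because the signs are eventually correct. For the empty tuple, the output is always correct.

A nonempty tuple $n$ lies in some $R_q$, which is a union of finitely many orbits. So there is an $i_0$ such that any tuple agreeing with $n$ on $\varphi_0, \dots, \varphi_{i_0}$ agrees with $n$ on all $\Sigma_{k+1}$ formulas. Once $s \ge i_0$ and the approximation has settled on these finitely many formulas, the output is correct for every $\varphi$.
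\end{proof}

Let $c_0, c_1, \dots$ be new constants. An \emph{assignment} is a finite partial map from the constants to $\sN$, with its domain listed in the order in which it was defined. A $B_k$ sentence $\gamma$ is \emph{compatible} with an assignment $h$ if $\gamma$ holds in $\sN^*$ under some extension of $h$. This is a $\Sigma_{k+1}$ property of the tuple of values of $h$. We say that $\gamma$ \emph{looks compatible with $h$ at $s$} if $A$ says so at $s$. For a fixed tuple of values, these guesses are correct for all $\gamma$ once $s$ is large enough.

We maintain a $B_k$ sentence $\gamma$ and a finite chain of assignments $\emptyset = h_0 \subseteq \dots \subseteq h_l$. We aim to put $c_i$ into the domain of $h_{2i+1}$ and $i$ into the range of $h_{2i+2}$. We begin with $\gamma$ a tautology and $l = 0$.

\smallskip

\emph{At stage $s$}, let $\sigma$ be the $s$th $B_k$ sentence. We replace $\gamma$ by whichever of $\gamma \wedge \sigma$ and $\gamma \wedge \neg\sigma$ looks compatible at $s$ with the longer initial segment of the chain, and we discard the rest of the chain. Let $h_l$ be the last remaining assignment. We then act as follows.
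\begin{itemize}
\item If $l = 2i+1$, we extend $h_l$ to $h_{l+1}$ by sending a fresh constant to $i$.
\item If $l = 2i$ and $c_i$ is in the domain of $h_l$, we let $h_{l+1} = h_l$.
\item If $l = 2i$ and $c_i$ is not in the domain of $h_l$, let $u$ list that domain followed by $c_i$. We search for a $t \ge s$ and a $q$ such that, at $t$, either $\gamma$ looks incompatible with one of $h_0, \dots, h_l$, or $\gamma \wedge R_q(u)$ looks compatible with all of them. The search halts because the guesses are eventually correct. In the second case, we replace $\gamma$ by $\gamma \wedge R_q(u)$. Finally, we let $h_{l+1} = h_l \cup \{(c_i,m)\}$ for the least $m \le s$, if there is one, such that $\gamma$ looks compatible with this assignment at $s$.
\end{itemize}

The guesses about $h_0$ are always correct, so $\gamma$ is always satisfiable in $\sN^*$ and $h_0$ is never discarded. Suppose $h_0, \dots, h_l$ have become permanent, and consider only stages so late that all guesses about them are correct. Then $\gamma$ remains compatible with $h_l$. Observe that if $h_{l+1}$ is defined at a time when $\gamma$ is compatible with it, and all later guesses about it are correct, then it is permanent.

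Towards a contradiction, suppose $h_{l+1}$ never becomes permanent. Then we attempt to define it infinitely often. In the first two cases above, its tuple of values is always the same, and $\gamma$ is compatible with it when it is defined. This contradicts the observation.

In the third case, the first late attempt adds some $R_q(u)$ to $\gamma$. From then on, consider the set $W$ of those $m$ such that $\gamma$ is compatible with $h_l \cup \{(c_i,m)\}$. This set is nonempty and can only shrink. It is invariant under the automorphisms of $\sN$ fixing the range of $h_l$ pointwise. Because $\gamma$ includes $R_q(u)$, it is a union of finitely many orbits of this group. So $W$ is eventually constant, with least element $m$, say. At a sufficiently late attempt, the guesses are correct for all $m' \le m$ and remain so. We then send $c_i$ to $m$, which again contradicts the observation.

The union $h$ of the permanent assignments maps the constants onto $\sN$. Each sentence we choose is compatible with every permanent assignment, so it is true under $h$. Thus $Y$ computes the set of $B_k$ sentences true under $h$, and identifying equal constants gives the required copy.
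\end{proof}

\begin{prop}\label{prop:sigma2}
If $Y \ge_T \emptyset'$ and $\Th_2(\sN,c)$ is c.e.\ in $Y$ for every tuple $c$, then $\sN$ has a $Y$-computable typed presentation.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:generic} and induction, $\Th_{k+2}(\sN,c)$ is c.e.\ in $Y^{(k)}$ for all $k$ and $c$. The same lemma gives, for each $k$, a model $\sG$ with $\Th_{k+3}(\sG) = \Th_{k+3}(\sN)$ and $D_{k+2}(\sG) \le_T Y^{(k+1)}$. For large $k$, Lemma~\ref{lem:categorical} shows that $\sG \cong \sN$. So for some $k$, there is a copy of $\sN$ with $D_{k+1}$ computable from $Y^{(k+1)}$. We now apply Lemma~\ref{lem:LS} with the oracles $Y^{(k)}, Y^{(k-1)}, \dots, Y$ in turn. The result is a copy with $D_0$ computable from $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
By Lemmas~\ref{lem:base} and~\ref{lem:generic}, each $\Th_2(\sN,c)$ is c.e.\ in $\emptyset''$. By Proposition~\ref{prop:sigma2}, $\sN$ has a $\emptyset''$-computable typed presentation. The result follows from Theorem~\ref{thm:inversion}.
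\end{proof}

\section{Summary and open questions}\label{sec:questions}

Suppose that $\sN$ is an undecidable model of an Ehrenfeucht theory all of whose types are computable. We have shown that $\sN$ must be a limit model, that some decidable limit model realizes the same types, and that no copy of $\sN$ has a low elementary diagram. If the theory is persistently Ehrenfeucht, then $\sN$ has a $\emptyset''$-computable typed presentation but no $\emptyset'$-computable one. In that case, only one jump separates our result from a full answer, and a positive answer to the next question would remove it by Proposition~\ref{prop:sigma2}.

\begin{Q}
If $\sN$ is a model of a persistently Ehrenfeucht theory with only computable types, is $\Th_2(\sN,c)$ a $\Sigma^0_2$ set for every tuple $c$?
\end{Q}

Without persistence, our methods give no upper bound for an arbitrary limit model.

\begin{Q}
If all types of an Ehrenfeucht theory are computable, is each of its countable models $\emptyset'$-decidable?
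\end{Q}

\end{document}
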